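# The Price of Dependence in Restless φ-mixing Bandits Is Additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-armed restless bandit problem is considered for jointly stationary $\varphi$-mixing pay-offs, with regret measured against the highest stationary mean. Grünewälder and Khaleghi bounded this regret by $O((1+\|\varphi\|)\sum_i\Delta_i^{-1}\ln n)$, where the $\Delta_i$ are the gaps and the sum $\|\varphi\|$ of the mixing coefficients must be finite and known. It is shown here that, when the best arm is unique, the dependence need not multiply the logarithm and no rate of mixing is needed. If all gaps are at least $\Delta$, and $\tau$ is the first lag at which the mixing coefficient is at most $1/4$, then the minimax regret is, up to universal constants,
$$\min\Big\{\sqrt{kn},\ \frac k\Delta\ln\Big(2+\frac{n\Delta^2}{k}\Big)+\sqrt{\frac{k\tau}{\Delta}}\Big\}.$$
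This rate is attained by one randomized policy whose only input is $k$. Ties between optimal arms add a term of order $\sqrt n$, and it is proved that this term cannot be removed.

## 1 Introduction

In applications such as advertisement or channel selection, the pay-offs of a bandit problem depend on their past and keep evolving while an arm is idle. The best switching strategy for such a *restless* problem is hard to compute even when the dynamics are known (Papadimitriou and Tsitsiklis, 1999). A common alternative is to compete with the arm of highest stationary mean.

Grünewälder and Khaleghi (2019) studied this benchmark for jointly $\varphi$-mixing pay-offs. They showed that it loses at most $2n\varphi_1$ against the best switching strategy. Their main theorem gives a UCB-type algorithm with regret
$$\overline{\mathcal R}(n)\le 32(1+8\|\varphi\|)\sum_{i:\Delta_i>0}\frac{\ln n}{\Delta_i}+\Big(1+\frac{2\pi^2}3\Big)\sum_i\Delta_i+\|\varphi\|\log n. \tag{1}$$
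The algorithm takes $\|\varphi\|=\sum_m\varphi_m$ as input. They left open both a lower bound and the removal of this input.

The closest later work is that of Zadorozhnyi et al. (2019), which follows Audiffren and Ralaivola (2015). It uses a weaker notion of mixing with a known rate. Its criterion is the pseudo-regret, which counts suboptimal plays and can differ from $\overline{\mathcal R}$ under dependence. For fast mixing, its logarithmic term is again multiplied by a function of the coefficients. For coefficients of order $m^{-\alpha}$ with $\alpha<1/2$, the dependence contributes an additive term of order $\Delta^{1-1/\alpha}(\ln n)^{1/(2\alpha)}$, which grows faster than $\ln n$. Khaleghi (2024) treats linear bandits with a known exponential mixing rate. For Markovian arms, Tekin and Liu (2012) obtain logarithmic regret with observed states. Hira et al. (2026) obtain it with hidden states and a known bound on the bias functions, in a model where playing an arm may change its dynamics.

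In this paper we determine the price of dependence for $\overline{\mathcal R}$. The difficulty is that pay-offs with large, slow fluctuations can hide the best arm for a long time, and without a mixing rate there are no usable confidence intervals. However, a fluctuation that hides the best arm also puts another arm ahead for a while, and a policy can collect that advantage. We show that the amount collected pays for the delay in identifying the best arm.

Our contributions are as follows.

- **i.** We give a policy whose regret, for a unique best arm, is $O(\sum_i\Delta_i^{-1}\ln n+\sqrt{k\tau/\Delta})$, where $\Delta$ is the smallest gap (Theorem 4). It applies to every $\varphi$-mixing process, and it knows neither the coefficients, the gaps nor the horizon.
- **ii.** We prove a matching minimax lower bound for all $k$, $n\ge k$, $\tau$ and $\Delta\le1/16$ (Theorem 5 and Corollary 6).
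- **iii.** We show that the guarantee cannot be extended unchanged to ties. Every policy with $O(\sqrt n)$ regret on i.i.d. problems has regret of order $\sqrt n$ on some tied problem with $\tau=1$ (Proposition 7).

Section 2 collects the facts about mixing that we use, and Section 3 states the problem. The results are in Section 4 and open questions in Section 5. The longer proofs are in the appendices.

## 2 Preliminaries

**Notation.** We write $\chi$ for an indicator, $x^{\pm}=\max\{\pm x,0\}$, and $\mathbf 1$ for the all-ones vector. The letters $C,c$ denote positive universal constants that may change from line to line.

**Mixing time.** Let $X=\langle X_t\rangle_{t\ge1}$ be a stationary process in $[0,1]^k$. Let $\mathcal G_t=\sigma(X_1,\dots,X_t)$, with $\mathcal G_0$ trivial. The $\varphi$-mixing coefficients are
$$\varphi_m=\sup\{|P(V\mid U)-P(V)|:\ t\ge1,\ U\in\mathcal G_t,\ P(U)>0,\ V\in\sigma(X_s:s\ge t+m)\}.$$
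The *mixing time* is $\tau=\min\{m\ge1:\varphi_m\le1/4\}$. It is finite for every $\varphi$-mixing process, and $\tau\le1+4\|\varphi\|$.

We use only the following consequence of the definition. If $Y$ is a real function of finitely many $X_s$ with $s\ge t+\tau$, then the law of $Y$ given $\mathcal G_t$ is almost surely within total variation distance $1/4$ of its unconditional law.

The next lemma turns an average bound on fluctuations at one scale into a conditional law of large numbers at all larger scales. It combines a maximal-inequality argument in the style of Peligrad (1985) with a doubling argument in the style of Ibragimov (1975).

**Lemma 1.** *Let $\xi_t=f(X_t)$ with $E\xi_t=0$ and $|\xi_t|\le2$, and put $S_{t,m}=\xi_{t+1}+\dots+\xi_{t+m}$. Suppose that $a\ge\tau$ and $E|S_{0,m}|\le a$ for all $m\le m_0$. Then for all integers $t,q\ge0$ and $m\le2^qm_0$,*
$$E(S_{t,m}^2\mid\mathcal G_t)\le(400a\cdot1.97^q)^2\quad\text{almost surely.}$$

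The proof is in Appendix A.

## 3 Problem Formulation: the Jointly φ-mixing Bandit Problem without a Rate

There are $k\ge2$ arms with pay-offs $X_t=(X_{t,1},\dots,X_{t,k})$. The process $X$ is stationary and $\tau<\infty$. The arms may depend on each other.

At round $t$ the player chooses an arm $\pi_t$, and then receives and observes $X_{t,\pi_t}$. The choice may use past observations and private random variables $U_1,\dots,U_t$, which are i.i.d. and independent of $X$. Randomization is not part of the definition of a policy in Grünewälder and Khaleghi (2019). Our upper bound uses it, and our lower bounds allow it. We put $\mathcal F_t=\sigma(X_s,U_s:s\le t)$.

Let $\mu_i=EX_{t,i}$, $\mu^*=\max_i\mu_i$ and $\Delta_i=\mu^*-\mu_i$. As in (1), the regret is
$$\overline{\mathcal R}(n)=n\mu^*-\sum_{t=1}^nEX_{t,\pi_t}.$$
Let $k_0$ be the number of optimal arms, and fix one of them, denoted $*$. Order the positive gaps as $\Delta_{(1)}\le\dots\le\Delta_{(k-k_0)}$ and set
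$$H=\sum_r\frac1{\Delta_{(r)}},\qquad \Phi=\sum_r\sqrt{\frac{\tau}{r\,\Delta_{(r)}}}.$$
Since $\sum_{r\le k}r^{-1/2}\le2\sqrt k$, and by the Cauchy–Schwarz inequality,
$$\Phi\le\min\Big\{2\sqrt{k\tau/\Delta_{(1)}},\ \sqrt{(1+\ln k)\,\tau H}\Big\}. \tag{2}$$

## 4 Main Results

Section 4.1 describes the policy and Section 4.2 bounds its regret. Sections 4.3 and 4.4 contain the lower bounds.

### 4.1 Handicaps and Refunds

Epoch $j\ge0$ consists of the $B_j=2^j$ rounds $2^j,\dots,2^{j+1}-1$. Put $\theta_j=24\sqrt{B_j}$. For $y\in\mathbb R^k$ let $\mathsf N_j(y)=y-\lambda\mathbf 1$, where $\lambda<\min_iy_i$ is the unique solution of $\sum_i144B_j/(y_i-\lambda)^2=1$.

> **Algorithm 1.** Input: $k$. Set $D_0=0\in\mathbb R^k$. For $j=0,1,\dots$:
>
> 1. Set $u\leftarrow\mathsf N_j(D_j)$ and $M\leftarrow\theta_j\mathbf 1$.
> 2. In each round $t$ of epoch $j$:
>    - for all $i$, set $b_i\leftarrow(u_i-M_i)^+/6$ and then $M_i\leftarrow\max\{M_i,u_i\}$;
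>    - draw $\pi_t$ with probabilities $p_i=144B_j/u_i^2$;
>    - for all $i$, set $\hat\ell_i\leftarrow(1-X_{t,i})\chi\{\pi_t=i\}/p_i$;
>    - set $u\leftarrow\mathsf N_j(u+\hat\ell+D_j/B_j-b)$.
> 3. For all $i$, set $A_{j,i}=\max\{M_i,u_i\}-\theta_j$ and $D_{j+1,i}=\min\{B_{j+1},\,D_{j,i}/2+A_{j,i}/100\}$.

We call $u_i$ the *lag* of arm $i$, and $A_{j,i}\ge0$ its *peak lag*. An arm that fell far behind receives a *handicap* $D_{j+1,i}$ in the next epoch. An arm whose lag sets a new record receives a *refund* $b_i$. Up to any fixed round, all these variables are bounded by deterministic constants.

The ingredients have precedents. The underlying rule is the Tsallis-entropy forecaster of Audibert and Bubeck (2009), and our one-round estimate follows Zimmert and Seldin (2021). The refund is the hedging device of Foster et al. (2020), which builds on Agarwal et al. (2017). Slowly decaying gap estimates were used by Gupta et al. (2019). Here we use the negative regret created by the refund to control the fluctuations of the pay-off process.

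Let $\hat L_{j,i}$ be the sum of $\hat\ell_i$ over epoch $j$, and define
$$K_j=\max_p\sum_{i\ne*}\Big(\sqrt{B_jp_i}-\frac{p_iD_{j,i}}{32}\Big),$$
where $p$ ranges over probability vectors on the $k$ arms. Then $0\le K_j\le\sqrt{kB_j}$.

**Lemma 2.**

*(a) The regret incurred in epoch $j$ is at most $E(33K_j+2D_{j,*}-A_{j,*}/12)$. The regret in any initial segment of the epoch is at most $E(33K_j+2D_{j,*})$.*

*(b) For all arms $i,i'$,*
$$\hat L_{j,i}-\hat L_{j,i'}\le\theta_j+\tfrac76A_{j,i}+2D_{j,i'}-\tfrac16A_{j,i'}.$$

The proof is in Appendix B.1.

### 4.2 Fluctuations and the Regret Bound

Fix $n$, let $J=\lfloor\log_2n\rfloor$, and define the deterministic number
$$\Gamma=\sum_{j<J}EA_{j,*}.$$
The update of the handicaps gives, for every $i$ and $l$,
$$\sum_{j\le l+1}D_{j,i}\le\frac1{50}\sum_{j\le l}A_{j,i}. \tag{3}$$
Since $\frac1{12}-\frac2{50}\ge\frac1{24}$, Lemma 2(a) yields
$$\overline{\mathcal R}(n)\le33\sum_{j\le J}EK_j-\frac\Gamma{24}. \tag{4}$$

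So a large $\Gamma$ reduces the regret. The next result shows that a small $\Gamma$ forces the pay-offs to reveal the gaps early. Let $G_{j,i}$ be the sum of $X_{t,*}-X_{t,i}$ over epoch $j$.

**Proposition 3.** *There is a universal $C_1\ge480^2$ such that the following holds. If $\Delta_i>0$, $j<J$ and*
$$B_j\ge T_i:=C_1\Big(\frac1{\Delta_i^2}+\frac{\tau+\Gamma}{\Delta_i}\Big),$$
*then $P(G_{j,i}<B_j\Delta_i/2\mid\mathcal F_{2^j-1})\le1/10$ almost surely.*

**Proof.** Since the pay-offs do not depend on the player's choices, $E(\hat L_{h,i}-\hat L_{h,*}\mid X)=G_{h,i}$ for each epoch $h$. Applying Lemma 2(b) to the pair $(*,i)$ gives
$$\tfrac16E(A_{h,i}\mid X)-G_{h,i}\le E\big(\theta_h+\tfrac76A_{h,*}+2D_{h,i}\mid X\big). \tag{5}$$
Let $l<J$ and $Z_l=B_l\Delta_i+\sqrt{B_l}+\Gamma$. Take expectations in (5), sum over $h\le l$ and use (3). This gives
$$\Big(\frac16-\frac1{25}\Big)\sum_{h\le l}EA_{h,i}\le CZ_l,$$
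and hence $\sum_{h\le l}ED_{h,i}\le CZ_l$.

The right side of (5) is also an upper bound on $G_{h,i}^-$. Therefore
$$\sum_{h\le l}E|G_{h,i}-B_h\Delta_i|\le\sum_{h\le l}\big(2B_h\Delta_i+2EG_{h,i}^-\big)\le CZ_l.$$
Put $\xi_t=X_{t,*}-X_{t,i}-\Delta_i$. By stationarity and the binary expansion of $m$, we obtain $E|S_{0,m}|\le CZ_l$ for all $m\le B_l$.

Now let $l$ be the least index with $B_l\ge T_i/C_1$. Then $2^{j-l}\ge C_1/2$, so $l\le j<J$. Moreover $Z_l\le3B_l\Delta_i$ and $\tau\le B_l\Delta_i$. Thus Lemma 1 applies with $m_0=B_l$ and $a=CB_l\Delta_i$, where $C$ does not depend on $C_1$.

The private randomization is independent of $X$, so conditioning $G_{j,i}$ on $\mathcal F_{2^j-1}$ is the same as conditioning on $\mathcal G_{2^j-1}$. Chebyshev's inequality bounds the probability in question by $C(1.97/2)^{2(j-l)}$. This is at most $1/10$ when $C_1$ is large enough. ∎

We can now state the main result. Its proof is in Appendix B.2.

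**Theorem 4 (Regret bound).** *There is a universal constant $C$ such that, for every stationary pay-off process with mixing time $\tau<\infty$ and every $n\ge1$, Algorithm 1 satisfies*
$$\overline{\mathcal R}(n)\le C\min\Big\{\sqrt{kn},\ \ H\ln\Big(2+\frac{kn}{H^2}\Big)+\Phi+\sqrt{(k_0-1)n}\Big\}.$$
*The logarithmic term is read as zero when $H=0$.*

**Remark.** Suppose that the best arm is unique and $n\ge2$. By (2),
$$\overline{\mathcal R}(n)\le C\Big(\sum_{i\ne*}\frac{\ln n}{\Delta_i}+\sqrt{(1+\ln k)(1+\|\varphi\|)H}\Big).$$
Compared with (1), the factor $1+\|\varphi\|$ has left the logarithmic term. It now appears under a square root, in a term that does not grow with $n$.

Theorem 4 also covers $\|\varphi\|=\infty$. For example, if $\varphi_m\le m^{-\alpha}$ for some $\alpha>0$, then $\tau\le\lceil4^{1/\alpha}\rceil$, and the regret has the order of the i.i.d. case.

The improvement concerns the order of the bound. Our constant $C$ is very large, and we have not tried to optimize it.

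### 4.3 Lower Bounds

Let $\mathcal C(k,\Delta,\tau)$ be the class of $k$-armed problems with a unique best arm, all other gaps at least $\Delta$, and mixing time at most $\tau$. Put
$$\psi(n,k,\Delta,\tau)=\min\Big\{\sqrt{kn},\ \frac k\Delta\ln\Big(2+\frac{n\Delta^2}k\Big)+\sqrt{\frac{k\tau}\Delta}\Big\}.$$

**Theorem 5.** *Let $n\ge k\ge2$, let $\tau\ge1$ be an integer, and let $0<\Delta\le1/16$. For every policy there is a problem in $\mathcal C(k,\Delta,\tau)$ on which $\overline{\mathcal R}(n)\ge c\,\psi(n,k,\Delta,\tau)$. It can be chosen with independent arms and with $\varphi_m=0$ for $m\ge\tau$.*

In the hard problem, the best arm owes its gap to rare bursts of length $\tau$. With constant probability, no burst occurs in the first $\tau/\Delta$ rounds. The proof is in Appendix C.1.

**Corollary 6.** *In the range of Theorem 5, the minimax regret over $\mathcal C(k,\Delta,\tau)$ is of order $\psi(n,k,\Delta,\tau)$. If the constraint on the mixing time is replaced by $\|\varphi\|\le\Lambda$, it is of order $\psi(n,k,\Delta,1+\Lambda)$. Algorithm 1 attains both rates for all values of the parameters simultaneously.*

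**Proof.** The map $x\mapsto x\ln(2+kn/x^2)$ is increasing, and $H\le k/\Delta$. So Theorem 4 and (2) give the first upper bound. The second follows from $\tau\le1+4\|\varphi\|$. For the second lower bound, use Theorem 5 with $\tau=1+\lfloor\Lambda\rfloor$, for which the hard problem has $\|\varphi\|\le\Lambda$. ∎

**Remark.** For unequal gaps, $\Phi$ is optimal within a factor $O(\ln k)$. Consider the class defined by $\Delta_{(r)}\ge\delta_r$, where $0<\delta_1\le\dots\le\delta_{k-1}\le1/16$. Apply Theorem 5 to $r+1$ arms with $\Delta=\delta_r$, and let the other arms pay zero. For $n\ge\max\{k,\tau/\delta_1\}$, the minimax regret is then at least
$$c\max_r\sqrt{r\tau/\delta_r}\ \ge\ \frac c{1+\ln k}\sum_r\sqrt{\frac\tau{r\delta_r}}.$$

### 4.4 Several Optimal Arms: a Complementary Example

One would like to delete the term $\sqrt{(k_0-1)n}$ from Theorem 4. No policy satisfies the resulting statement.

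**Proposition 7.** *Let $k=2$. For every $\kappa>0$ there is $c_\kappa>0$ such that the following holds for all $n\ge(4\kappa+2)^2$. If a policy has $\overline{\mathcal R}(n)\le\kappa\sqrt n$ on every i.i.d. problem, then it has $\overline{\mathcal R}(n)\ge c_\kappa\sqrt n$ on some problem with $\mu_1=\mu_2$, $\tau=1$ and $\|\varphi\|<\infty$.*

Such a policy must react to small shifts in the mean, and a weak negative correlation turns this reaction into a loss. The proof is in Appendix C.2. The hard problem depends on $n$, and so does its $\|\varphi\|$, so there is no conflict with (1).

## 5 Outlook

With a unique best arm, the price of $\varphi$-dependence is the additive term $\sqrt{k\tau/\Delta}$, and it can be attained without information about the process.

Three questions remain. First, when there are ties and $\|\varphi\|$ is finite and known, (1) is still the better bound for large $n$. We do not know whether one policy can combine Theorem 4 with a logarithmic bound for ties in terms of $\|\varphi\|$. Second, a factor $\ln k$ separates our bounds on the additive term for unequal gaps. Third, we do not know whether a deterministic policy can attain the rate of Corollary 6.

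## Appendix A. Proof of Lemma 1

Write $S_{t,m}=S''+S'$, where $S'$ collects the terms of index at least $t+\tau$. Then $|S''|\le2\tau$.

**(i) The scale $m_0$.** For $m\le m_0$, stationarity and Markov's inequality give $P(|S'|>12a)\le1/12$. Hence
$$P(|S_{t,m}|>14a\mid\mathcal G_t)\le\tfrac1{12}+\tfrac14=\tfrac13\qquad\text{for all }t\ge0,\ m\le m_0.$$
Let $S_t^{\max}=\max_{m\le m_0}|S_{t,m}|$. Condition on the first $m\le m_0$ with $|S_{t,m}|>28a$. With conditional probability at least $2/3$, the remaining terms up to $t+m_0$ have a sum of modulus at most $14a$, and then $|S_{t,m_0}|>14a$. Therefore
$$P(S_t^{\max}>28a\mid\mathcal G_t)\le\tfrac12.$$

When $|S_{t,m}|$ first exceeds $30ar$, it overshoots by at most $2\le2a$. Exceeding $30a(r+1)$ then requires a further displacement of more than $28a$. By induction, $P(S_t^{\max}>30ar\mid\mathcal G_t)\le2^{-r}$ for integers $r\ge0$. It follows that
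$$E\big((S_t^{\max})^2\mid\mathcal G_t\big)\le(30a)^2\sum_{r\ge0}(2r+1)2^{-r}=6(30a)^2.$$
This proves the case $q=0$.

**(ii) Doubling.** Suppose that $v\ge400\tau$ and $E(S_{t,m}^2\mid\mathcal G_t)\le v^2$ for all $t$ and all $m\le N$. Fix such $t,m$. Let $P_1$ be the law of $S'$ given $\mathcal G_t$, and $P_0$ its unconditional law. Both have second moment at most $v^2$, and $P_0$ is centred.

In the Jordan decomposition $P_1-P_0=\nu_+-\nu_-$ we have $\nu_+\le P_1$ and $\nu_-\le P_0$, and both parts have mass at most $1/4$. By the Cauchy–Schwarz inequality, $|\int x\,d\nu_+|\le v/2$.

The density $g=d\nu_-/dP_0$ lies in $[0,1]$ and has mean at most $1/4$, so its variance is at most $3/16$. Since $P_0$ is centred, $|\int x\,d\nu_-|=|\operatorname{cov}_{P_0}(x,g)|\le\sqrt3\,v/4$. Thus
$$|E(S_{t,m}\mid\mathcal G_t)|\le2\tau+0.934\,v.$$

For $N<m\le2N$, write $S_{t,m}=S_{t,N}+S_{t+N,m-N}$, and condition the cross term on $\mathcal G_{t+N}$. This gives
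$$E(S_{t,m}^2\mid\mathcal G_t)\le2v^2+2v(2\tau+0.934v)\le3.878v^2\le(1.97v)^2.$$
Induction on $q$ completes the proof. ∎

## Appendix B. Proofs for the Regret Bound

### B.1 Proof of Lemma 2

Drop the index $j$. Put $w=144B$, so that $\theta=2\sqrt w$, and put $d=D/B\in[0,1]^k$. Number the rounds of the epoch $s=1,\dots,B$. Let $u_s,p_s,b_s$ be the values used in round $s$, and $u_{B+1}$ the final lag vector. Let $M_s$ be the value of $M$ after its update in round $s$, with $M_0=\theta\mathbf 1$.

Define $\Psi(u)=\sum_iw/u_i$. Then
$$u_{s,i}\ge12,\qquad 0\le b_{s,i}\le u_{s,i}/6,\qquad \Psi(u_s)=\langle p_s,u_s\rangle=12\sum_i\sqrt{Bp_{s,i}}.$$

**(i) One round.** Omit $s$. Write $\ell_i=1-X_{t,i}$ and $y=\hat\ell+d-b$, and let $u'=u+y-\lambda\mathbf 1$ be the next lag vector. The number $\lambda$ maximizes the concave function
$$F(\nu)=\nu-\sum_i\frac w{u_i+y_i-\nu},\qquad \nu<\min_i(u_i+y_i).$$
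Take $\nu=\ell_{\pi_t}$ and $x=y-\nu\mathbf 1$. Then $x_i\ge-1-u_i/6\ge-u_i/2$, so $\nu$ is admissible and
$$\frac w{u_i+x_i}=\frac w{u_i}-p_ix_i+\frac{p_ix_i^2}{u_i+x_i}\le\frac w{u_i}-p_ix_i+\frac{2p_ix_i^2}{u_i}.$$
From $F(\lambda)\ge F(\nu)$ and $\lambda=y_*+u_*-u'_*$ we obtain
$$\langle p,y\rangle-y_*\le[\Psi(u)+u_*]-[\Psi(u')+u'_*]+2\sum_i\frac{p_ix_i^2}{u_i}.$$
Now use $x_i^2\le3[(\hat\ell_i-\nu)^2+d_i^2+b_i^2]$, together with $6d_i/u_i\le1/2$ and $6b_i/u_i\le1$. This gives
$$\ell_{\pi_t}-\hat\ell_*\le[\Psi(u)+u_*]-[\Psi(u')+u'_*]+d_*+\big(2\langle p,b\rangle-b_*\big)+\Big(6\sum_i\frac{p_i(\hat\ell_i-\nu)^2}{u_i}-\frac{\langle p,d\rangle}2\Big). \tag{6}$$

We have $\hat\ell_i-\nu=\nu(\chi\{\pi_t=i\}/p_i-1)$. Its second moment over the draw of $\pi_t$ is at most $(1-p_i)/p_i$. So the conditional expectation of the last bracket in (6) is at most
$$\frac1{2\sqrt B}\sum_i\sqrt{p_i}(1-p_i)-\frac{\langle p,d\rangle}2\le\frac1B\sum_{i\ne*}\Big(\sqrt{Bp_i}-\frac{p_iD_i}2\Big)\le\frac KB. \tag{7}$$
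The first inequality uses $\sqrt{p_*}(1-p_*)\le\sum_{i\ne*}\sqrt{p_i}$.

**(ii) Refunds.** If $b_{s,i}>0$, then $u_{s,i}=M_{s,i}>\theta$. For the arm $*$ this gives $p_{s,*}\le1/4$, and hence
$$\sum_s(2p_{s,*}-1)b_{s,*}\le-\frac12\sum_sb_{s,*}=-\frac{M_{B,*}-\theta}{12}. \tag{8}$$
For $i\ne*$,
$$2\sum_sp_{s,i}b_{s,i}=\frac w3\sum_s\frac{M_{s,i}-M_{s-1,i}}{M_{s,i}^2}\le\frac{2w}{3M_{1,i}}\le8\sqrt{Bp_{1,i}}. \tag{9}$$
Here the term $s=1$ of the second sum is at most $1/M_{1,i}$, and the others total at most $\int_{M_{1,i}}^\infty x^{-2}dx$.

**(iii) End points.** Since $u_1-D$ is a multiple of $\mathbf 1$, we have $u_{1,*}=D_*+\Psi(u_1)-\langle p_1,D\rangle$. Thus
$$\Psi(u_1)+u_{1,*}\le D_*+\theta+24\sum_{i\ne*}\sqrt{Bp_{1,i}}-\langle p_1,D\rangle. \tag{10}$$
For every lag vector $u$ we also have
$$\Psi(u)+u_*\ge w/u_*+u_*\ge\theta+(u_*-\theta)^+. \tag{11}$$

Sum (6) over the epoch and take expectations. The left side becomes the regret of the epoch. The terms in $p_1$ from (9) and (10) total at most $32K$, and (7) contributes $K$. The terms $d_*$ and $D_*$ total $2D_*$. Finally, (8) and (11) contribute at most $-A_*/12$, because
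$$A_*=\max\{M_{B,*}-\theta,\ (u_{B+1,*}-\theta)^+\}.$$
The same calculation applies to an initial segment, with the negative terms discarded. This proves (a).

**(iv) Proof of (b).** Put $V_i=u_{B+1,i}+(M_{B,i}-\theta)/6-2D_i$. The map $\mathsf N_j$ preserves differences of coordinates, so $V_i-V_{i'}=\hat L_i-\hat L_{i'}$. The definition of $A_i$ gives
$$\tfrac16A_i-2D_i\le V_i\le\theta+\tfrac76A_i,$$
and (b) follows. ∎

### B.2 Proof of Theorem 4

The bound $C\sqrt{kn}$ follows from (4) and $K_j\le\sqrt{kB_j}$. It also settles the case $H=0$, so assume $H>0$.

Let $K'_j$ be defined like $K_j$, with the sum restricted to the suboptimal arms. Then $K_j\le\sqrt{(k_0-1)B_j}+K_j'$, and the first terms sum to at most $C\sqrt{(k_0-1)n}$. It remains to bound $\sum_jEK'_j$.

**(i) Three kinds of epoch.** Fix a suboptimal arm $i$ and put $h_j=B_j\Delta_i/20$. For this arm, call an epoch $j<J$

- *spoiled* if $B_j<T_i$ or $A_{j,*}+D_{j,*}\ge h_j$;
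- a *success* if it is not spoiled and $A_{j,i}\ge h_j$;
- a *miss* otherwise.

The kind of an epoch is determined by the end of that epoch, and epoch $0$ is spoiled. We claim that
$$P(\text{epoch }j\text{ is a miss}\mid\mathcal F_{2^j-1})\le1/8. \tag{12}$$

We may assume $B_j\ge T_i$, which implies $\theta_j\le h_j$. On a miss, Lemma 2(b) gives $\hat L_{j,i}-\hat L_{j,*}\le5h_j$. Moreover, the lags of $i$ and $*$ stay at most $2h_j$ throughout the epoch.

Let $\Sigma$ be the sum of $(\hat\ell_i-\hat\ell_*)-(X_{t,*}-X_{t,i})$ over those rounds of the epoch in which both lags are at most $2h_j$. Given $X$, this is a sum of martingale differences. Each has conditional variance at most $1/p_i+1/p_*\le h_j^2/(18B_j)$. Hence $E(\Sigma^2\mid\mathcal F_{2^j-1})\le h_j^2/18$.

A miss with $G_{j,i}\ge B_j\Delta_i/2=10h_j$ forces $\Sigma\le-5h_j$, which has conditional probability at most $1/450$. Together with Proposition 3, this proves (12).

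**(ii) The handicaps.** For $1\le j\le J$, consider the last epoch before $j$ that is not a miss for arm $i$. Let $I_j$ be the set of suboptimal arms for which that epoch is spoiled.

By (12), given $\mathcal F_{2^{l+1}-1}$, the epochs $l+1,\dots,j-1$ are all misses with probability at most $8^{-(j-l-1)}$. If epoch $l<j$ is a success, then $D_{j,i}\ge2^{-(j-l-1)}B_l\Delta_i/2000$. Consequently
$$E\Big(\frac{B_j}{D_{j,i}}\chi\{i\notin I_j\}\Big)\le\sum_{r\ge0}8^{-r}\,\frac{4000\cdot4^r}{\Delta_i}=\frac{8000}{\Delta_i}.$$
For arms outside $I_j$ use $\sqrt{Bp}-pD/32\le8B/D$. For arms in $I_j$ use the Cauchy–Schwarz inequality. This gives
$$EK'_j\le CH+\sqrt{B_jE|I_j|}. \tag{13}$$

Let $N_l\le k$ be the expected number of suboptimal arms for which epoch $l$ is spoiled. Then $E|I_j|\le\sum_{l<j}8^{-(j-l-1)}N_l$, and therefore
$$\sum_{j=1}^J\sqrt{B_jE|I_j|}\le\sum_{j=1}^J\sum_{l<j}2^{-(j-l-1)}\sqrt{2B_lN_l}\le3\sum_{l<J}\sqrt{B_lN_l}. \tag{14}$$

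**(iii) Summation.** Put $L=\ln(2+kn/H^2)$. Call epoch $l\le J$ *long* if $B_l>H^2/k$. There are at most $CL$ long epochs.

Over the other epochs, $\sum_l\sqrt{kB_l}\le CH$. This bounds their contribution both to $\sum_lK'_l$ and to the right side of (14). Also $K'_0\le\sqrt{k-k_0}\le H$. Applying (13) to the long epochs $j\ge1$, we get
$$\sum_{j\le J}EK'_j\le CHL+3\sum_{l<J,\ l\text{ long}}\sqrt{B_lN_l}. \tag{15}$$

If $B_l<T_i$, then $B_l$ is less than three times one of the three terms of $T_i$. The other cause of spoiling is bounded by Markov's inequality. Counting only suboptimal arms, we obtain
$$B_lN_l\le3C_1H^2+B_ln_l+e_l,$$
where
$$n_l=\#\{i:B_l<3C_1\tau/\Delta_i\},\qquad e_l=B_l\,\#\{i:B_l<3C_1\Gamma/\Delta_i\}+20H\,E(A_{l,*}+D_{l,*}).$$
We bound the three contributions to (15) in turn.

The first is at most $CHL$.

For the second, $\sqrt{n_l}\le\sum_{r\le n_l}r^{-1/2}$ gives
$$\sum_l\sqrt{B_ln_l}\le\sum_r\frac1{\sqrt r}\sum_{l:\,B_l<3C_1\tau/\Delta_{(r)}}\sqrt{B_l}\le C\Phi.$$

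For the third, summing geometric series and using (3) gives $\sum_{l<J}e_l\le C\Gamma H$. By the Cauchy–Schwarz inequality, the sum of $\sqrt{e_l}$ over the long epochs is at most $C\sqrt{L\Gamma H}$.

Substituting into (4),
$$\overline{\mathcal R}(n)\le C\Big(\sqrt{(k_0-1)n}+HL+\Phi\Big)+C\sqrt{HL\,\Gamma}-\frac\Gamma{24}.$$
Whatever the value of $\Gamma$, the last two terms together are at most $6C^2HL$. ∎

## Appendix C. Proofs of the Lower Bounds

### C.1 Proof of Theorem 5

**(i) Independent pay-offs.** This step is standard. Fix a horizon $T$ and $0<\epsilon\le1/8$. In problem $1$, the arms are independent i.i.d. Bernoulli sequences, with mean $1/2+\epsilon$ for arm $1$ and $1/2$ for the others. Problem $a\ne1$ is the same, except that arm $a$ has mean $1/2+2\epsilon$. Let $r$ be the largest regret at time $T$ among these $k$ problems.

In problem $1$, some arm $a\ne1$ is played at most $2r/(\epsilon k)$ times in expectation. The Kullback–Leibler divergence of Bernoulli$(1/2)$ from Bernoulli$(1/2+2\epsilon)$ is $-\frac12\ln(1-16\epsilon^2)\le11\epsilon^2$. By the chain rule, the divergence between the laws of the history in problems $1$ and $a$ is at most $x:=22\epsilon r/k$.

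The Bretagnolle–Huber inequality states that $P(\mathcal E)+Q(\mathcal E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ (Lattimore and Szepesvári, 2020, Theorem 14.2). Apply it to the event that arm $1$ is played at most $T/2$ times. This gives $2r\ge(T\epsilon/4)e^{-x}$, so $e^{2x}-1\ge xe^x\ge T\epsilon^2/k$. That is,
$$r\ge\frac k{44\epsilon}\ln\Big(1+\frac{T\epsilon^2}k\Big). \tag{16}$$
In particular, for $T\ge k$ the choice $\epsilon=\frac18\sqrt{k/T}$ gives $r\ge c\sqrt{kT}$.

If $n\Delta^2<k/64$, this choice with $T=n$ has $\epsilon>\Delta$ and proves the theorem. Otherwise, (16) with $T=n$ and $\epsilon=\Delta$ gives the lower bound $c\frac k\Delta\ln(2+n\Delta^2/k)$. If $\tau/\Delta<k$, that suffices, since then $\sqrt{k\tau/\Delta}<k$.

It remains to prove a lower bound $c\sqrt{kT}$ when $T:=\min\{n,\lfloor\tau/\Delta\rfloor\}\ge k$. The larger of the two lower bounds is then at least $c\psi$.

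**(ii) Bursts.** Let $\zeta_t$, $t\in\mathbb Z$, be i.i.d. Bernoulli$(q)$ with $q=8\Delta/\tau\le1/2$. Put $Y_t=\max\{\zeta_{t-\tau+1},\dots,\zeta_t\}$. Take a problem from (i) with $\epsilon=\frac18\sqrt{k/T}$ and regret at least $c\sqrt{kT}$ at time $T$, with pay-offs independent of $\zeta$. Replace the pay-off of its best arm by $1$ whenever $Y_t=1$.

The new problem is stationary, its arms are independent, and $\varphi_m=0$ for $m\ge\tau$. We have $P(Y_t=1)\ge1-e^{-8\Delta}\ge4\Delta$, and the original best mean is at most $3/4$. So that mean increases by at least $\Delta$, and the problem belongs to $\mathcal C(k,\Delta,\tau)$.

Given $Y$, the pay-offs are independent over time and the best arm has the largest mean in every round. Thus every round contributes a nonnegative conditional regret. On the event $Y_1=\dots=Y_T=0$, the first $T$ rounds are those of the original problem. This event has probability
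$$(1-q)^{T+\tau-1}\ge e^{-2q(T+\tau)}\ge e^{-17}.$$
Hence $\overline{\mathcal R}(n)\ge e^{-17}c\sqrt{kT}$. ∎

### C.2 Proof of Proposition 7

Let arm $2$ pay $1/2$ and arm $1$ pay $(1+\xi_t)/2$, where $\xi_t\in\{-1,1\}$. Let $W(\xi_1,\dots,\xi_n)$ be the average of $\sum_{t\le n}\chi\{\pi_t=1\}\xi_t$ over the policy's randomization. The expected total pay-off is $(n+EW)/2$. Write $E_0$ for expectation under independent uniform signs. Then $E_0W=0$ and $E_0W^2\le n$.

**(i) The policy reacts to shifts.** Put $\epsilon=(4\kappa+2)/\sqrt n\le1$ and $\Theta=e^{n\epsilon^2}$, and define
$$q_l=\frac12\prod_{s=1}^l(1+\epsilon\xi_s)+\frac12\prod_{s=1}^l(1-\epsilon\xi_s).$$
For i.i.d. signs with mean $\epsilon$, the hypothesis gives $EW\ge n\epsilon-2\kappa\sqrt n$. For mean $-\epsilon$, it gives $EW\ge-2\kappa\sqrt n$. Averaging, $E_0(Wq_n)\ge\sqrt n$.

By convexity, $E_0q_l^2\le e^{l\epsilon^2}$ and $E_0q_l^4\le e^{7l\epsilon^2}$. The conditional expectation of $q_l$ given any $m$ of its coordinates is $q_m$ evaluated at those coordinates.

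**(ii) The process.** Choose an integer $\rho\ge2$ with $1/\rho+2e^{-\rho}\le1/(256\Theta)$. Put $\beta=2\Theta^{11\rho^2}$ and $\delta=1/(24\beta)$. These numbers depend only on $\kappa$.

Cut $\mathbb Z$ between each pair of neighbours independently with probability $1/(\rho n)$. Given the cuts, let the resulting blocks be independent, and give a block of length $l$ the density
$$f_l=1-\delta(\tilde q_l-E_0\tilde q_l),\qquad \tilde q_l=\min\{q_l,\beta\},$$
with respect to uniform signs. The process is stationary. It is invariant under a global change of sign, so $\mu_1=\mu_2$. Also $23/24\le f_l\le25/24$.

**(iii) Mixing.** Fix $t$. Let $\tilde P$ be the law obtained by making the one or two blocks that contain $t$ and $t+1$ uniform. Then $(23/24)^2\le dP/d\tilde P\le(25/24)^2$. Under $\tilde P$, the signs up to $t$ are independent of the later signs and the cuts to the right of $t$.

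For events $U$ and $V$ determined by the signs up to $t$ and after $t$ respectively, it follows that
$$P(U\cap V)\ge(23/24)^2(24/25)^4P(U)P(V)\ge\tfrac34P(U)P(V).$$
Applying this to $V$ and $V^c$ gives $\varphi_1\le1/4$.

Now suppose that $V$ depends only on times at least $t+m$. Let $\mathcal E_1$ and $\mathcal E_2$ be the events that there is a cut in the first, respectively last, $\lfloor m/2\rfloor$ positions between $t$ and $t+m$. Each fails with probability $\gamma=(1-1/(\rho n))^{\lfloor m/2\rfloor}$.

The events $U\cap\mathcal E_1$ and $V\cap\mathcal E_2$ are independent. Comparison with $\tilde P$ gives $P(U\cap\mathcal E_1^c)\le2\gamma P(U)$. Hence $P(U\cap V)\ge P(U)(P(V)-3\gamma)$. Applying this to $V$ and $V^c$ gives $\varphi_m\le3\gamma$, so $\|\varphi\|<\infty$.

**(iv) The regret.** Suppose that the cuts split $\{1,\dots,n\}$ into $r$ pieces. The conditional density of $\xi_1,\dots,\xi_n$ is then $\prod_{j\le r}(1-\delta g_j)$. Under uniform signs, the $g_j$ are independent and centred, with $E_0g_j^2\le\Theta$. By the Cauchy–Schwarz inequality,
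$$E(W\mid\text{cuts})^2\le n\big((1+\delta^2\Theta)^r-1\big).$$
The variable $r-1$ is binomial with mean at most $1$, and $\delta^2\Theta\le1/2$. So the right side has expectation at most $n(e^{2\delta^2\Theta}-1)\le4n\delta^2\Theta$.

Let $\mathcal E$ be the event that $\{1,\dots,n\}$ lies in a single block of length $l\le3\rho^2n$. Then $P(\mathcal E^c)\le1/\rho+2e^{-\rho}\le1/(256\Theta)$. Another application of the Cauchy–Schwarz inequality gives
$$|E(W\chi\{\mathcal E^c\})|\le\delta\sqrt n/8.$$

On $\mathcal E$ we have $0\le q_l-\tilde q_l\le q_l^2/\beta$, and so $E_0(q_l-\tilde q_l)^2\le\Theta^{21\rho^2}/\beta^2\le1/4$. Therefore
$$E(W\mid\text{cuts})=-\delta E_0(W\tilde q_l)\le-\delta\Big(E_0(Wq_n)-\frac{\sqrt n}2\Big)\le-\frac{\delta\sqrt n}2.$$
Altogether $EW\le-\delta\sqrt n/4$, and $\overline{\mathcal R}(n)=-EW/2\ge\delta\sqrt n/8$. ∎

## References

- A. Agarwal, H. Luo, B. Neyshabur and R. E. Schapire. Corralling a band of bandit algorithms. *COLT*, 2017.
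- J.-Y. Audibert and S. Bubeck. Minimax policies for adversarial and stochastic bandits. *COLT*, 2009.
- J. Audiffren and L. Ralaivola. Cornering stationary and restless mixing bandits with Remix-UCB. *NIPS*, 2015.
- D. J. Foster, C. Gentile, M. Mohri and J. Zimmert. Adapting to misspecification in contextual bandits. *NeurIPS*, 2020.
- S. Grünewälder and A. Khaleghi. Approximations of the restless bandit problem. *Journal of Machine Learning Research*, 20(14):1–37, 2019.
- A. Gupta, T. Koren and K. Talwar. Better algorithms for stochastic bandits with adversarial corruptions. *COLT*, 2019.
- T. Hira, V. Boone, U. Ayesta and I. M. Verloop. Learning in Markovian bandits with non-observable states and constrained decision epochs. arXiv:2606.27448, 2026.
- I. A. Ibragimov. A note on the central limit theorems for dependent random variables. *Theory of Probability and Its Applications*, 20, 1975.
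- A. Khaleghi. Restless linear bandits. arXiv:2405.10817, 2024.
- T. Lattimore and C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
- C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of optimal queuing network control. *Mathematics of Operations Research*, 24, 1999.
- M. Peligrad. An invariance principle for φ-mixing sequences. *Annals of Probability*, 13, 1985.
- C. Tekin and M. Liu. Online learning of rested and restless bandits. *IEEE Transactions on Information Theory*, 58(8):5588–5611, 2012.
- O. Zadorozhnyi, G. Blanchard and A. Carpentier. Restless dependent bandits with fading memory. arXiv:1906.10454, 2019.
- J. Zimmert and Y. Seldin. Tsallis-INF: an optimal algorithm for stochastic and adversarial bandits. *Journal of Machine Learning Research*, 22, 2021.
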